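\documentclass[oneside,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Mld}{M^{\mathrm{ld}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ins}{\trianglelefteq}
\newcommand{\pins}{\vartriangleleft}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\WO}{\mathrm{WO}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\Col}{Col}

\begin{document}

\title[The mouse set theorem just past projective]
{A Short Proof of the Mouse Set Theorem Just Past Projective}
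\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Rudominer and Woodin, a real is $\Delta^1_{\omega+1}$ in a
countable ordinal if and only if it belongs to the minimal ladder mouse
$\Mld$. We give a short proof.

For the harder direction we add one rule to the tableau calculus of
infinitary propositional logic, and show that a $\Pi^1_\omega$ set is empty
exactly when an initial segment of $\Mld$ refutes it in this calculus. The
argument uses no scales, no thin equivalence relations and no stationary
tower.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

A \emph{real} is a member of $\R={}^{\omega}\omega$, and a \emph{mouse set}
is a set of the form $\R\cap M$ where $M$ is an iterable premouse.

By work of Martin, Steel and Woodin \cite{St95}, the reals that are
$\Delta^1_{n+2}$ in a countable ordinal form a mouse set: they are the reals
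of $M_n^\sharp$. Rudominer \cite{Ru97} studied the same question beyond the
projective hierarchy. The first case he had to leave open concerned
$Q_{\omega+1}$, the corresponding set for $\Delta^1_{\omega+1}$. He placed
$Q_{\omega+1}$ between the reals of the minimal ladder mouse $\Mld$ and the
reals of a somewhat larger mouse. In 2018 Woodin closed the gap by proving
$Q_{\omega+1}\subseteq\Mld$. The resulting equality
$Q_{\omega+1}=\R\cap\Mld$ is the main theorem of \cite{Ru23}, and our purpose
is to prove it more simply.

We know of two earlier proofs that $Q_{\omega+1}\subseteq\Mld$. Woodin's
proof \cite{Ru23} uses projective scales to represent $\Pi^1_\omega$ sets by
trees. It compares the ranks of these trees in an illfounded ultrapower, taken
by a filter that is generic for infinitely many local stationary towers at
once, and it finds a branch with the help of a lemma on thin equivalence
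relations that goes back to Hjorth and to Foreman and Magidor. Schlutzenberg
\cite[\S2]{Sch24b} removed the stationary tower and extended the theorem to
many higher levels of $L(\R)$. His proof keeps the scales and the lemma on thin
equivalence relations. He computes versions of the tree in collapse
extensions of partial ladder mice, shows that they do not depend on the
generic, and connects them by a direct system of embeddings.

The proof given here has no such trees. Let
$A=\{y\mid\forall n\,\theta_n(y)\}$, with each $\theta_n$ projective. At a
sufficiently high rung of a ladder, Woodin's extender algebra provides an
infinitary propositional formula $\beta$ that implies $\theta_n$. Conversely,
a real satisfying $\theta_n$ will satisfy the image of $\beta$ under a suitable
iteration. To the usual tableau rules we add the rule that $\beta$ may be
assumed, and we require each step of a refutation to pass to a proper initial
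segment of the mouse. If there is a refutation, a member of $A$ would steer us
through it and produce an iteration with infinitely many drops. If there is
none, an open branch of the tableau describes a member of $A$.

The plan of certifying $A=\emptyset$ by nested initial segments of a mouse,
and of verifying the certificate by genericity iterations that would otherwise
drop infinitely often, is Schlutzenberg's \cite[\S2.1]{Sch24b}. Our
contribution is to build the certificates from the formulas of the extender
algebra. A formula has the same meaning in every mouse that contains it, so
there is nothing to transport from one mouse to another, and this is why the
descriptive set theory disappears. Making a real generic one rung at a time
comes from \cite[\S4]{Ru97}. Reading a model off an open branch is the
classical argument of Hintikka, Smullyan and Makkai; see \cite{Ke71}.

The inclusion $\R\cap\Mld\subseteq Q_{\omega+1}$ was published in \cite{Ru97}.
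So that the whole theorem is proved in one place, Section \ref{sec:other} gives
a version of Rudominer's comparison argument. We claim no new idea there.

We adopt the hypothesis of \cite{Ru23} throughout: $\ZFC$ holds and there are
$\omega$ Woodin cardinals with a measurable cardinal above them. Consequently
$M_\omega^\sharp$ exists and is $(\omega,\omega_1,\omega_1+1)$-iterable
\cite[Theorem 7.2]{St10}, and $L(\R)\models\mathrm{AD}$ \cite{Ne10}.
Determinacy is used only in Section \ref{sec:other}.

\section{The Pointclasses}
\label{sec:pointclasses}

\begin{definition}
A relation on reals is $\Pi^1_\omega$ if it is defined by the conjunction of a
recursive sequence of projective formulas. A relation is $\Sigma^1_{\omega+1}$
if it is the projection of a $\Pi^1_\omega$ relation, and
$\Delta^1_{\omega+1}$ if both it and its complement are $\Sigma^1_{\omega+1}$.
These notions relativize to a real in the usual way.

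A real $x$ belongs to $Q_{\omega+1}$ if there is an $\alpha<\omega_1$ such that
$\{x\}$ is $\Delta^1_{\omega+1}(w)$ whenever $w\in\WO$ and $|w|=\alpha$.
\end{definition}

It is convenient to take witnesses to be subsets of $\omega$. A \emph{code} is
an index $e$ for a recursive sequence of formulas
$\langle\theta_n\mid n\in\omega\rangle$ in which $\theta_n$ is
$\Sigma^1_{n+1}$. For a real $a$ put
\[
A_e(a)=\{y\subseteq\omega\mid\forall n\ \theta_n(y,a)\}.
\]
The bound on the complexity of $\theta_n$ is no restriction, since it can be
arranged effectively by inserting trivial conjuncts.

\section{Ladder Mice}
\label{sec:ladders}

Our premice are those of \cite{MS94} and \cite{St10}, possibly built over a
real. We write $N|\gamma$ for $\mathcal{J}^N_\gamma$, and $K\pins N$ when $K$
is a proper initial segment of $N$. Satisfaction in a premouse always refers to
the language with a predicate for the extender sequence.

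A \emph{mouse} is a countable tame premouse that is
$(0,\omega_1,\omega_1+1)$-iterable in the sense of \cite[\S4]{St10}. The
iteration game is played in rounds. Player I opens a round by choosing an
initial segment of the current model, and a normal tree, possibly trivial, is
then built on that segment. Against a winning strategy, player I cannot choose
a proper initial segment in $\omega$ consecutive rounds. Initial segments and
countable iterates of mice are mice.

A premouse $R$ is \emph{$n$-small above $\delta$} unless some extender on its
sequence has a critical point $\kappa>\delta$ such that $R|\kappa$ has $n$
Woodin cardinals above $\delta$.

\begin{definition}
\label{def:rung}
A cardinal $\delta$ of a premouse $N$ is an \emph{$n$-rung} of $N$ if $\delta$
is Woodin in some $R\pins N$ that is not $n$-small above $\delta$. The least
such $R$ is active, and we let $P^N_{n,\delta}=R|\kappa$, where $\kappa$ is the
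critical point of its last extender.

A \emph{ladder} of $N$ is a sequence $\delta_0<\delta_1<\cdots$ in which each
$\delta_n$ is an $n$-rung of $N$. A \emph{ladder mouse} is a mouse that has a
ladder. $\Mld$ is the least initial segment of $M_\omega^\sharp$ that has a
ladder.
\end{definition}

\begin{remarks}
\label{rem:rungs}
Let $N$ be a mouse.
\begin{enumerate}
\item $P^N_{n,\delta}\models\ZFC+{}$``$\delta$ is Woodin''. Every
$(n+1)$-rung is an $n$-rung.
\item The least $R$ in Definition \ref{def:rung} is $M_n^\sharp(N|\delta)$. It
projects to $\delta$, so it lies below any larger cardinal of $N$. Hence our
ladders are the ladders of \cite{Ru23}, and a ladder of $N$ is a cofinal ladder
of $N|\sup_n\delta_n$.
\item The Woodin cardinals of $M_\omega^\sharp$ form a ladder, so $\Mld$
exists. By comparison it is the least sound iterable ladder mouse, which is how
\cite{Ru23} defines it.
\end{enumerate}
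\end{remarks}

Here is the theorem to be proved.

\begin{theorem}[Rudominer, Woodin]
\label{thm:main}
Suppose there are $\omega$ Woodin cardinals and a measurable cardinal above
them. Then $Q_{\omega+1}=\R\cap\Mld$.
\end{theorem}

We treat the two inclusions separately.

\begin{theorem}
\label{thm:hard}
$Q_{\omega+1}\subseteq\Mld$.
\end{theorem}

\begin{theorem}
\label{thm:easy}
$\R\cap\Mld\subseteq Q_{\omega+1}$.
\end{theorem}

We shall use the following standard facts about mice.

\begin{fact}[Condensation]
\label{fact:reflection}
Let $N$ be a mouse with no largest cardinal, and let $\mu$ be an uncountable
cardinal of $N$. A $\Sigma_1$ statement about elements of $N|\mu$ that holds in
$N$ holds in $N|(\mu^+)^N$.
\end{fact}

Indeed, the least initial segment that contains $\mu$ and satisfies the
statement projects to $\mu$. See the first corollary to the Condensation
Theorem in \cite[\S1]{Ru97}, or \cite[Lemma 2.3]{Sch24a}.

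\begin{fact}[Woodin; see {\cite[\S4]{St95}}]
\label{fact:correct}
Let $\delta$ be an $n$-rung of a mouse $N$, and let $G$ be generic over
$P=P^N_{n,\delta}$ for a poset of size at most $\delta$ in $P$. Then $P[G]$ and
$V$ agree on $\Sigma^1_{n+1}$ statements about reals of $P[G]$.
\end{fact}

This is the usual correctness of small generic extensions of $M_n(X)$, since
$P$ is a rank initial segment of $M_n(N|\delta)$.

\begin{fact}[Small forcing]
\label{fact:small}
Let $\kappa$ be a cardinal of a mouse $N$, and suppose that no extender $E$ on
the $N$-sequence has $\crit(E)\le\kappa<\lh(E)$. If $g$ is
$\Col(\omega,\kappa)$-generic over $N$, then $N[g]$, with the canonical
extensions of the extenders above $\kappa$, is a mouse over a real coding
$(N|\kappa,g)$. Each $n$-rung of $N$ above $\kappa$ is an $n$-rung of $N[g]$.
\end{fact}

Here iteration trees on $N[g]$ correspond to trees on $N$ above $\kappa$, and
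the last sentence is the Levy--Solovay theorem.

Theorem \ref{thm:hard} follows from the next result, which says that a ladder
mouse can decide $\Sigma^1_{\omega+1}$ statements about its reals.

\begin{theorem}
\label{thm:truth}
There is a formula $\chi$ such that for every ladder mouse $M$, possibly over a
real, every code $e$ and every $a\in\R\cap M$,
\[
A_e(a)=\emptyset\iff M|\omega_2^M\models\chi[e,a].
\]
\end{theorem}

Woodin's argument gives a statement of this kind with an additional ordinal
parameter. Versions without the parameter are due to Steel \cite[\S7]{Ru23} and
Schlutzenberg \cite{Sch24b}. The following reduction is the one used in
\cite{Ru23}.

\begin{proof}[Proof of Theorem \ref{thm:hard}, assuming Theorem \ref{thm:truth}]
Let $\alpha$ witness that $x\in Q_{\omega+1}$. Iterate the first total measure
of $\Mld$ and its images $\alpha+1$ times, obtaining a mouse $M'$ with the same
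reals. The iteration map is $\Sigma_1$-elementary, so it sends a ladder to a
ladder. Choose a successor cardinal $\kappa>\alpha$ of $M'$ below the critical
points of all total extenders of $M'$. Then $\kappa$ is as in Fact
\ref{fact:small}.

Let $g$ be $\Col(\omega,\kappa)$-generic over $M'$. Then $M=M'[g]$ is a ladder
mouse over a real, and it contains some $w\in\WO$ with $|w|=\alpha$. Fix a
$\Pi^1_\omega$ relation $B$ such that $x$ is the only $u$ with
$\exists v\,B(u,v,w)$. There is a recursive assignment of codes $e(i,j)$ such
that $A_{e(i,j)}(w)$ consists of the sets $y$ coding a pair $(u,v)$ with
$B(u,v,w)$ and $u(i)=j$. So
\[
x(i)=j\iff A_{e(i,j)}(w)\neq\emptyset
\iff M|\omega_2^M\models\neg\chi[e(i,j),w].
\]
Thus $x\in M'[g]$. Applying this to two mutually generic filters gives
$x\in M'$, and therefore $x\in\Mld$.
\end{proof}

\section{A Refutation Calculus for $\Pi^1_\omega$}
\label{sec:calculus}

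In this section and the next, fix a code $e$ for
$\langle\theta_n\mid n\in\omega\rangle$ and a real $a$, and put $A=A_e(a)$. All
definitions will be uniform in $e$ and $a$. A \emph{level} is a passive
premouse that contains $a$ and satisfies $\ZFC^-$, that is, $\ZFC$ without the
power set axiom.

The \emph{propositional formulas} are generated from the literals $v_i$ and
$\neg v_i$, for $i\in\omega$, by forming $\bigwedge\Psi$ and $\bigvee\Psi$ for
arbitrary sets $\Psi$ of formulas. Negation is defined by De Morgan's laws. For
$y\subseteq\omega$ we let $y\models v_i$ iff $i\in y$, and extend this to
formulas and sets of formulas as usual.

Let $\delta$ be an $n$-rung of a premouse $N$, let $P=P^N_{n,\delta}$, and let
$\eta<\delta$. Working in $P$, let $T$ be the set of axioms of Woodin's
extender algebra that are induced by extenders of $N|\delta$ with critical
point above $\eta$. Let $\B$ be the algebra itself, which consists of the
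classes $[\varphi]$ modulo $T$ of the propositional formulas
$\varphi\in N|\delta$. Let $\dot y$ be its canonical name for a subset of
$\omega$.

\begin{fact}[Woodin; see {\cite[Theorem 7.14]{St10}} and its proof]
\label{fact:algebra}
Suppose in addition that $N$ is a mouse, and let $y\subseteq\omega$.
\begin{enumerate}
\item[(a)] If $y\models T$, then $G_y=\{[\varphi]\mid y\models\varphi\}$ is
$\B$-generic over $P$, and $\dot y^{G_y}=y$.
\item[(b)] If $N$ is a level and $\Sigma$ is an iteration strategy for $N$,
there is a countable normal tree on $N$ by $\Sigma$, without drops, whose
iteration map $i:N\to N'$ is elementary, is the identity on $N|\eta$, and
satisfies $y\models i(T)$.
\end{enumerate}
\end{fact}

Woodinness is needed only for the chain condition behind (a), and that is a
statement about $P$. For (b) one keeps applying the first extender that induces
an axiom false of $y$, and the process stops for the same reason that
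comparisons do. There are no drops because $\delta$ is a cardinal of $N$, so
that the cardinals and total extenders of $N|\delta$ are cardinals and total
extenders of $N$. The map is fully elementary because $N\models\ZFC^-$.

When $a\in N$, and hence $a\in P$, we define a propositional formula in $P$ by
\[
\beta^N(n,\eta,\delta)=\bigwedge T\ \wedge\
\bigvee\bigl\{\varphi\in N|\delta\bigm|
[\varphi]\Vdash^P_{\B}\theta_n(\dot y,\check a)\bigr\}.
\]

\begin{lemma}
\label{lem:beta}
Let $N$ be a mouse and $\beta=\beta^N(n,\eta,\delta)$.
\begin{enumerate}
\item[(a)] If $y\models\beta$, then $\theta_n(y,a)$.
\item[(b)] If $N$ is a level, $\theta_n(y,a)$ holds, and $i$ is given by Fact
\ref{fact:algebra}(b), then $y\models i(\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $y\models T$, then by Facts \ref{fact:algebra}(a) and \ref{fact:correct},
\[
y\models\beta\iff P[G_y]\models\theta_n(y,a)\iff\theta_n(y,a).
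\]
This gives (a). For (b), use the same equivalence for the mouse $N'$ and the
formula $i(\beta)=\beta^{N'}(n,i(\eta),i(\delta))$.
\end{proof}

We can now describe the calculus. Its first three rules are the ordinary
tableau rules.

\begin{definition}
\label{def:split}
Let $N$ be a premouse with $a\in N$. A \emph{position} of $N$ is a finite set
$s\in N$ of propositional formulas. A set $\Psi$ is a \emph{split of $s$ in
$N$} if one of the following holds.
\begin{enumerate}
\item[(S1)] $\Psi=\emptyset$, and $s$ contains both $v_i$ and $\neg v_i$ for
some $i$.
\item[(S2)] $\bigvee\Psi\in s$.
\item[(S3)] $\Psi=\{\psi\}$, where $\psi$ is a conjunct of a conjunction in
$s$.
\item[(S4)] $\Psi=\{\beta^N(n,\eta,\delta)\}$, where $\delta$ is an $n$-rung of
$N$, $\eta<\delta$, and $s\in N|\eta$.
\end{enumerate}
\end{definition}

\begin{definition}
\label{def:refute}
By recursion on its height, a level $N$ \emph{refutes} a position $s$ of $N$ if
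$s$ has a split $\Psi$ in $N$ such that
\begin{equation}
\label{eq:refute}
\text{for every $\psi\in\Psi$, some level $K\pins N$ refutes $s\cup\{\psi\}$.}
\tag{$*$}
\end{equation}
\end{definition}

\begin{remark}
\label{rem:definable}
This recursion is absolute to transitive models of $\ZFC^-$, so a level carries
it out correctly for its proper initial segments. Hence both \eqref{eq:refute}
and ``$N$ refutes $s$'' are first order over $N$, uniformly for all levels $N$.
It follows that if $M$ is a premouse with no largest cardinal, then ``some
level $K\pins M$ refutes $s$'' is a $\Sigma_1$ statement over $M$ about $s$,
$e$ and $a$. A witness consists of $K$ and its satisfaction relation.
\end{remark}

\section{Main Proof}
\label{sec:main}

Theorem \ref{thm:truth} amounts to the soundness and completeness of the
calculus.

\begin{lemma}[Soundness]
\label{lem:sound}
If a level $N$ is a mouse and refutes the empty position, then $A=\emptyset$.
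\end{lemma}

\begin{lemma}[Completeness]
\label{lem:complete}
Let $M$ be a mouse with a cofinal ladder, and suppose $a\in M$. If no level
$K\pins M$ refutes the empty position, then $A\neq\emptyset$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:truth}, assuming the two lemmas]
By Remark \ref{rem:rungs}(2) we may assume that $M$ has a cofinal ladder. By
the lemmas, $A=\emptyset$ iff some level $K\pins M$ refutes the empty position.
Let $\chi[e,a]$ be the $\Sigma_1$ statement expressing this. By Fact
\ref{fact:reflection} with $\mu=\omega_1^M$, it holds in $M$ iff it holds in
$M|\omega_2^M$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sound}]
Suppose $y\in A$, and fix an iteration strategy for $N$. We play against it in
such a way that round $k$ starts from a level $N_k$ which refutes a position
$s_k$ with $y\models s_k$. Let $N_0=N$ and $s_0=\emptyset$.

Given $N_k$ and $s_k$, let $\Psi$ be a split of $s_k$ in $N_k$ that satisfies
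\eqref{eq:refute}. We choose the tree of round $k$ so that its iteration map
$i:N_k\to N_k'$ is elementary, $i(s_k)=s_k$, and $y\models\psi$ for some
$\psi\in i(\Psi)$. Since $y\models s_k$, case (S1) does not occur, and in cases
(S2) and (S3) the trivial tree will do. In case (S4) we use the tree of Fact
\ref{fact:algebra}(b). Its map fixes $s_k$ because $s_k\in N_k|\eta$, and Lemma
\ref{lem:beta}(b) applies because $y\in A$.

By elementarity, \eqref{eq:refute} holds of $N_k'$, $s_k$ and $i(\Psi)$. So
some level $N_{k+1}\pins N_k'$ refutes $s_{k+1}=s_k\cup\{\psi\}$. We open round
$k+1$ by choosing $N_{k+1}$.

In this play every round after the first opens with a drop to a proper initial
segment. That is impossible against a winning strategy.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:complete}]
Call a position of $M$ \emph{open} if no level $K\pins M$ refutes it. The empty
position is open by hypothesis.

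\begin{claim}
If $s$ is open and $\Psi$ is a split of $s$ in $M$, then $s\cup\{\psi\}$ is
open for some $\psi\in\Psi$.
\end{claim}

To see this, take an uncountable cardinal $\mu$ of $M$ so large that
$s,\Psi\in M|\mu$ and $\Psi$ is a split of $s$ in $N=M|(\mu^+)^M$. Then $N$ is
a level and $N\pins M$, so $N$ does not refute $s$. Hence there is a
$\psi\in\Psi$ such that no level $K\pins N$ refutes $s\cup\{\psi\}$. By Remark
\ref{rem:definable} and Fact \ref{fact:reflection}, no level $K\pins M$ does.
This proves the claim.

Since $M$ is countable, we can apply the claim repeatedly to build open
positions $\emptyset=s_0\subseteq s_1\subseteq\cdots$ whose union $S$ has the
following properties.
\begin{enumerate}
\item[(i)] If $\bigvee\Psi\in S$, then $\Psi\cap S\neq\emptyset$.
\item[(ii)] If $\bigwedge\Psi\in S$, then $\Psi\subseteq S$.
\item[(iii)] For every $n$, some formula $\beta^M(n,\eta,\delta)$ belongs to
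$S$.
\end{enumerate}
For (iii), note that the ladder is cofinal, so that for each $n$ and $k$ there
is an $n$-rung to which (S4) applies at $s_k$.

By the claim, an open position has no empty split. So $S$ does not contain both
$v_i$ and $\neg v_i$, and $y=\{i\mid v_i\in S\}$ satisfies every literal in
$S$. By (i), (ii) and induction on formulas, $y\models S$. By (iii) and Lemma
\ref{lem:beta}(a), $\theta_n(y,a)$ holds for all $n$. Thus $y\in A$.
\end{proof}

This finishes the proof of Theorem \ref{thm:truth}, and with it the proof that
$Q_{\omega+1}\subseteq\Mld$.

\section{The Other Inclusion}
\label{sec:other}

We now prove Theorem \ref{thm:easy}, following the idea of \cite[\S7]{Ru97}: a
comparison that cannot be guided projectively produces a ladder. The
iterability condition below is a variant of the one in \cite[\S2.1]{Sch24b}.

An \emph{$\omega$-premouse} is a countable sound premouse that projects to
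$\omega$. Fix an $\omega$-premouse $N\pins\Mld$ and an
$(\omega,\omega_1,\omega_1+1)$-strategy $\Sigma$ for it. All trees in this
section are normal and $\omega$-maximal.

For a premouse $R$ and $\delta\le\ord(R)$, let $Q(R,\delta)$ be the longest
$Q\ins R$ such that either $Q=R|\delta$ or $\delta$ is Woodin in $Q$. If $c$ is
a cofinal wellfounded branch of a tree $\cU$, its \emph{Q-structure} is
$Q(c,\cU)=Q(M^{\cU}_c,\delta(\cU))$. We write $M(\cU)$ for the common part
model. Two premice are \emph{comparable} if one is an initial segment of the
other. As usual, a premouse $Q$ with no extender overlapping $\delta$ is also
regarded as a premouse over $Q|\delta$.

\begin{fact}
\label{fact:Q}
Let $R$ and $R'$ be the last models of countable trees on $\omega$-premice that
use only extenders of length below $\delta$, where $\delta>\omega$, and suppose
$R|\delta=R'|\delta$.
\begin{enumerate}
\item[(a)] If $Q(R,\delta)$ and $Q(R',\delta)$ are comparable, they are equal.
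Distinct cofinal wellfounded branches of a tree on an $\omega$-premouse have
incomparable Q-structures.
\item[(b)] If $R$ is an iterate of $N$ by $\Sigma$, then $Q(R,\delta)$ is
comparable with $M_n^\sharp(R|\delta)$ for every $n$.
\item[(c)] The operation $X\mapsto M_n^\sharp(X)$ on countable premice is
projective in the codes, by a definition depending recursively on $n$.
\end{enumerate}
\end{fact}

Parts (a) and (b) are the standard uniqueness and comparison properties of
Q-structures \cite[\S6]{St10}. Part (c) is from \cite{St95}.

\begin{definition}
A tree $\cU$ is \emph{$n$-guided} if at each limit $\lambda<\lh(\cU)$ it
chooses a wellfounded branch whose Q-structure is an initial segment of
$M_n^\sharp(M(\cU\restr\lambda))$. An $\omega$-premouse $K$ is \emph{weakly
iterable} if for every $n$ and every countable $n$-guided putative tree $\cU$
on $K$, one of the following holds:
\begin{itemize}
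\item $\cU$ has a last model, and this model is wellfounded;
\item $\cU$ has limit length and a cofinal wellfounded branch $c$ such that
$Q(c,\cU)$ is comparable with $M_n^\sharp(M(\cU))$.
\end{itemize}
\end{definition}

By Fact \ref{fact:Q}(c), the set of reals coding weakly iterable
$\omega$-premice is $\Pi^1_\omega$.

\begin{lemma}
\label{lem:unique}
$N$ is the unique weakly iterable $\omega$-premouse of height $\ord(N)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:easy}, assuming Lemma \ref{lem:unique}]
Given $x\in\R\cap\Mld$, choose $N$ so that $x\in N$. Let $w\in\WO$ have length
$\ord(N)$. Some formula defines $x$ over $N$ from finitely many ordinals, and
$w$ names these ordinals by integers. Then $u=x$ iff this definition yields $u$
in some weakly iterable $\omega$-premouse of height $|w|$, and also iff it
yields $u$ in every such premouse. So $\{x\}$ is $\Delta^1_{\omega+1}(w)$.
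\end{proof}

The minimality of $\Mld$ enters through the next lemma. Call a premouse
\emph{bounded} if for some $n$ it has no $n$-rung.

\begin{lemma}
\label{lem:bounded}
\leavevmode
\begin{enumerate}
\item[(a)] A mouse that is not bounded has a ladder.
\item[(b)] If $R$ is a model of a countable tree on $N$ by $\Sigma$, then every
initial segment of $R$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) It suffices to show that below an $(n+1)$-rung $\delta$ of a mouse $M$
there is an $n$-rung, for then the least $n$-rungs form a ladder. Let $S$ be
the least initial segment of $M$ that is not $n$-small above $\delta$. Then
$\rho_\omega(S)=\delta$, and $S$ belongs to $P^M_{n+1,\delta}$, where $\delta$
is inaccessible. So there is an elementary $\pi:\bar S\to S$, with $\bar S$
transitive, whose critical point $\bar\delta$ is a cardinal of $M$ and is sent
to $\delta$. As $\rho_\omega(\bar S)=\bar\delta$ and no extender is indexed at
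a cardinal, the Condensation Theorem \cite[Theorem 5.1]{St10} gives
$\bar S\pins S$. Thus $\bar S$ witnesses that $\bar\delta$ is an $n$-rung of
$M$.

(b) For $R=N$ this follows from (a) and the minimality of $\Mld$. We proceed by
induction along the tree. Let $j:R^*\to R$ be the iteration map from the last
drop in model or degree on the branch to $R$, and let $k$ be the degree of $R$.
Then $j$ is a $k$-embedding, $\rho_{k+1}(R)\le\crit(j)$, and by induction all
initial segments of $R^*$ are bounded. The statement that all proper initial
segments are bounded is $\Pi_1$, so it passes to $R$.

Suppose that $R$ itself is not bounded. By (a) it has a ladder, which must be
cofinal by Remark \ref{rem:rungs}(2). Fact \ref{fact:reflection} now gives
$\rho_1(R)=\ord(R)$. So $k\ge1$, and $j$ is $\Sigma_2$-elementary. Since
``there is an $n$-rung'' is $\Sigma_2$, $R^*$ is not bounded, a contradiction.
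\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:unique}]
By Fact \ref{fact:Q}(a) and (b) and induction on length, every countable
$n$-guided putative tree on $N$ is by $\Sigma$. By (b) again, $N$ is weakly
iterable.

Let $K$ be a weakly iterable $\omega$-premouse of the same height. We compare
$N$ with $K$, building padded trees $\cT$ on $N$, by $\Sigma$, and $\cU$ on
$K$. At a limit stage $\lambda$, let $\zeta_\lambda$ be the supremum of the
lengths of the extenders used so far, and put
\[
X_\lambda=M^{\cT}_\lambda|\zeta_\lambda,\qquad
Q_\lambda=Q(M^{\cT}_\lambda,\zeta_\lambda).
\]
Let $C$ be the set of limit stages at which $\cU$ needs a branch, that is,
below which it is not eventually padded. We maintain two conditions through the
countable stages. First, the part of $\cU$ built so far is $n$-guided for some
$n$. Second, the branch of $\cU$ chosen at $\mu\in C$ has Q-structure $Q_\mu$.
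The first condition ensures that successor steps give wellfounded models.

Let $\lambda$ be a countable limit. If $\mu\in C\cap\lambda$, then $Q_\mu$ is
an initial segment of both models at stage $\mu$. All later extenders are
therefore indexed above it, and $Q_\mu\pins X_\lambda\ins Q_\lambda$. Moreover
$\zeta_\mu$, being a limit of lengths of extenders used, is a cardinal of
$X_\lambda$ and hence of $Q_\lambda$. By Lemma \ref{lem:bounded}(b), fix $n$
such that $Q_\lambda$ has no $n$-rung. For $\mu\in C\cap\lambda$, and also for
$\mu=\lambda$, we cannot have $M_n^\sharp(X_\mu)\pins Q_\mu$, since $\zeta_\mu$
would then be an $n$-rung of $Q_\lambda$. So by Fact \ref{fact:Q}(b),
\[
Q_\mu\ins M_n^\sharp(X_\mu)\qquad\text{for all }
\mu\in(C\cap\lambda)\cup\{\lambda\}.
\]
In particular $\cU\restr\lambda$ is $n$-guided. If $\lambda\in C$, weak
iterability provides a branch whose Q-structure is comparable with
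$M_n^\sharp(X_\lambda)$, and so with $Q_\lambda$. By Fact \ref{fact:Q}(a) this
Q-structure is $Q_\lambda$. Choosing this branch preserves both conditions.

Suppose the comparison lasts $\omega_1$ steps. Each branch chosen in either
tree at a stage $\lambda$ is the unique one whose Q-structure is an initial
segment of some $M_n^\sharp(X_\lambda)$. Hence both trees belong to $L(\R)$,
where $\omega_1$ is measurable. So they have cofinal branches, which are
wellfounded because $\omega_1$ has uncountable cofinality. This contradicts the
termination argument of the Comparison Lemma \cite[\S3]{St10}.

So the comparison ends at a countable stage. As $N$ and $K$ are sound and
project to $\omega$, the usual argument shows that neither side moves. Thus
they are comparable, and having the same height, they are equal.
\end{proof}

This proves Theorem \ref{thm:easy} and completes the proof of Theorem
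\ref{thm:main}.

\end{document}
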